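# The number of factors of a projective tensor product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey and Dilworth proved that, under certain hypotheses, a projective tensor product of $m$ asymptotic $c_0$ spaces has no subquotient isomorphic to a product of more than $m$ infinite-dimensional spaces. We remove their approximation hypothesis and weaken "asymptotic $c_0$" to an asymptotic upper $\ell_p$ estimate. For powers of one space we also remove their cotype hypothesis. By two further methods we treat products on which the Szlenk index gives no information. In particular, the projective tensor powers of any infinite-dimensional $C(K)$ or $L_p(\mu)$, $1<p<\infty$, are pairwise non-isomorphic.

## 1. Introduction

Spaces are real or complex, and $\hat\otimes$ is the completed projective tensor product. A *subquotient* of $Z$ is a space isomorphic to a subspace of a quotient of $Z$.

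### Previous results

Causey, Galego and Samuel [CGS1] solved a problem of Diestel by showing that $\hat\otimes^3c_0$ does not embed in $\hat\otimes^2c_0$. In [CGS2] they asked whether the second and third powers are also non-isomorphic for other $C(K)$ spaces. In [CGS3] they classified the two-fold products $C(K)\hat\otimes C(L)$ for countable $K,L$. For an arbitrary number of factors, the best results I know are the following.

1. **Causey and Dilworth [CD, Theorem 1.1].** Let $X_1,\dots,X_m$ be asymptotic $c_0$ spaces which have a $\Pi_\lambda$-type approximation property and whose duals have finite cotype. Then no product of $n>m$ infinite-dimensional spaces is a subquotient of $X_1\hat\otimes\cdots\hat\otimes X_m$.
2. **[CD, Section 7].** For infinite *scattered* compacta and $n>m$, an $n$-fold product of $C(K)$ spaces is not a quotient of an $m$-fold one.
3. **Arias and Farmer [AF]** determined which $\ell_r$ embed in $\hat\otimes^m\ell_p$. This separates $\hat\otimes^m\ell_p$ from the higher powers when $m<p$, but not when $m\ge p$.

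### New results

Consider the $N$-move game in which Player I chooses a closed finite-codimensional subspace $E_i\subset X$ and Player II then chooses $x_i\in B_{E_i}$. The space $X$ has **property $\mathsf A_p$**, $1<p\le\infty$, if there is $C$ such that, for every $N$, Player I can force
$$\Big\|\sum_{i\le N} a_ix_i\Big\|\le C\|a\|_p\quad\text{for all scalars }(a_i).$$
This is property $\mathfrak A_{0,p}$ of [CD]. It holds for $\ell_p$ and passes to subquotients. Property $\mathsf A_\infty$ means asymptotic $c_0$, and it implies every $\mathsf A_p$.

For infinite-dimensional $X_1,\dots,X_m$, let $t$ be the number of $k$ for which $X_k^*$ has no finite cotype, and put
$$\nu(X_1,\dots,X_m)=\min\{m+t,\;2m-1\}\ge m .$$

**Theorem A.** *Let $X_1,\dots,X_m$ be infinite-dimensional spaces with $\mathsf A_p$. Let $2\le q<\infty$ be such that every $X_k^*$ of finite cotype has cotype $q$. Assume that $p>\max\{2m,(m-1)q\}$. Put $Z=X_1\hat\otimes\cdots\hat\otimes X_m$ and $\nu=\nu(X_1,\dots,X_m)$.*

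*Then $Z$ has Szlenk index $\omega^{\lceil\nu/2\rceil}$. If $Y_1,\dots,Y_n$ are infinite-dimensional and $Y_1\hat\otimes\cdots\hat\otimes Y_n$ is a subquotient of $Z$, then $\nu(Y_1,\dots,Y_n)\le\nu$. In particular:*

*(i) If all the $X_k^*$ have cotype $q$, then $n\le m$.*

*(ii) Let $X$ be infinite-dimensional with $\mathsf A_p$ for all $p<\infty$, for example any asymptotic $c_0$ space. Then $\hat\otimes^nX$ is not a subquotient of $\hat\otimes^mX$ for $n>m$.*

The case $p=\infty$ of (i) is the Causey–Dilworth theorem without its approximation hypothesis. Part (i) also covers all infinite-dimensional quotients of $\ell_p$ for $p>2m$, some of which fail the approximation property [S].

**Theorem B.** *Let $X_1,\dots,X_m$ be $\mathcal L_\infty$-spaces, for example arbitrary $C(K)$ spaces. Let each of $Y_1,\dots,Y_n$ contain an isomorphic copy of $c_0$. If $Y_1\hat\otimes\cdots\hat\otimes Y_n$ is isomorphic to a complemented subspace of $X_1\hat\otimes\cdots\hat\otimes X_m$, then $n\le m$.*

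**Theorem C.** *Let $1<p<\infty$ and $n>m$. Then $\hat\otimes^n\ell_p$ is not isomorphic to a subspace of $\hat\otimes^mL_p(\mu)$, for any measure $\mu$.*

An infinite-dimensional $C(K)$ contains $c_0$, and an infinite-dimensional $L_p(\mu)$ contains a complemented $\ell_p$. This gives the following.

**Corollary D.** *If $X$ is an infinite-dimensional $C(K)$ or $L_p(\mu)$, $1<p\le\infty$, then the spaces $\hat\otimes^nX$, $n\ge1$, are pairwise non-isomorphic.*

This answers the question from [CGS2] for every infinite compact $K$. It applies to $C[0,1]$, $\ell_\infty$ and $\ell_2$. It fails for $p=1$, since $\hat\otimes^n\ell_1\cong\ell_1$.

The three theorems necessarily use different notions of containment. Every separable space is a subspace of $C[0,1]$ and a quotient of $C[0,1]\hat\otimes C[0,1]$, which contains a complemented $\ell_1$. So Theorem B fails both for subspaces and for quotients. For $p\le m$, the space $\hat\otimes^m\ell_p$ contains a complemented $\ell_1$ [AF]. So Theorem C fails for quotients, and Theorem A needs a lower bound on $p$. I do not claim that the bound in Theorem A is optimal.

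## 2. Notation and an averaging lemma

Write $[m]=\{1,\dots,m\}$, and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. An empty tensor product is the scalar field $\mathbb K$. We identify functionals on a projective tensor product with multilinear forms. If $R$ is an operator on the $k$-th factor, $R^{(k)}$ denotes its action on the product. Standard facts about cotype and classical spaces are in [DJT].

For a finite sequence put
$$\|(x_i)\|_w=\max_{|\theta_i|\le1}\Big\|\sum\theta_ix_i\Big\|=\sup_{\|x^*\|\le1}\sum|x^*(x_i)| .$$
The next lemma is essentially in [CD, Section 2].

**Lemma 1.** *Let $Z=X_1\hat\otimes\cdots\hat\otimes X_m$, $T\in B_{Z^*}$, $x^1,\dots,x^N\in\prod_kB_{X_k}$, and $w_k=\|(x_k^i)_i\|_w$.*

*(a) $\sum_i|T(x^i)|\le\prod_kw_k$.*

*(b) If $m\ge2$ and $X_l^*$ has cotype $q$ with constant $C_q$, then $\sum_i|T(x^i)|\le C_qN^{1-1/q}\prod_{k\ne l}w_k$.*

*(c) For $z_i\in Z$ and $S_i\in Z^*$,*
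$$\sum_i|S_i(z_i)|\le\|(z_i)\|_w\sup_{x\in\prod B_{X_k}}\sum_i|S_i(x)| .$$

*Proof.* With independent random signs $\epsilon_i$,
$$\sum\theta_ia_i\otimes b_i=\mathbb E\Big(\sum\epsilon_i\theta_ia_i\Big)\otimes\Big(\sum\epsilon_ib_i\Big).$$
Hence $\|(a_i\otimes b_i)\|_w\le\|(a_i)\|_w\|(b_i)\|_w$. Iterating gives (a). Applying the inequality to the duality form on $Z\times Z^*$ gives (c).

For (b), let $\phi_i\in X_l^*$ be obtained from $T$ by inserting $x^i_k$ for all $k\ne l$. Then $\|(\phi_i)\|_w\le\prod_{k\ne l}w_k$. Cotype and Hölder's inequality give the stated bound for $\sum\|\phi_i\|$. ∎

## 3. Proof of Theorem A

For weak\*-compact $L\subset Z^*$, let $s_\varepsilon(L)$ be the set of points of $L$ all of whose relative weak\*-neighbourhoods have diameter $>\varepsilon$. Its transfinite iterates are $s^\alpha_\varepsilon(L)$. Let $Sz(Z,\varepsilon)$ be the least $\alpha$ with $s_\varepsilon^\alpha(B_{Z^*})=\emptyset$, or $\infty$ if there is none. Put $Sz(Z)=\sup_\varepsilon Sz(Z,\varepsilon)$. We use three standard facts [L, B].

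- If $Y$ is a subquotient of $Z$, there is $c>0$ with $Sz(Y,\varepsilon)\le Sz(Z,c\varepsilon)$ for all $\varepsilon$.
- The condition $Sz\le\omega^d$ is stable under finite direct sums.
- If $Sz(Z)<\infty$, then $Sz(Z)$ is a power of $\omega$.

For integers $d\ge0$ define two properties of $Z$.

- $\mathsf P_{2d}$: $Sz(Z)\le\omega^d$.
- $\mathsf P_{2d+1}$: $Sz(Z,\varepsilon)\le\omega^dN(\varepsilon)$ for all $\varepsilon$, with integers $N(\varepsilon)=o(\varepsilon^{-2})$ as $\varepsilon\to0$.

Then $\mathsf P_r$ implies $\mathsf P_{r+1}$, and each $\mathsf P_r$ passes to subquotients. Theorem A therefore follows from Propositions 3 and 5 below.

### The lower estimate

The use of Dvoretzky's theorem here follows [CD].

**Lemma 2.** *Let $g_1,\dots,g_N\in E^*$ be unit vectors with $\|(g_i)\|_w\le\lambda$. If $s^\alpha_\varepsilon(B_{Z^*})\ne\emptyset$, then $s^{\alpha N}_{\varepsilon/\lambda}(B_{(Z\hat\otimes E)^*})\ne\emptyset$.*

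*Proof.* Put $K=B_{Z^*}$, $K'=s_\varepsilon^\alpha(K)$ and $L_j=s_{\varepsilon/\lambda}^{\alpha j}(B_{(Z\hat\otimes E)^*})$. The map
$$\Phi(z_1^*,\dots,z_N^*)=\lambda^{-1}\sum z_i^*\otimes g_i$$
sends $K^N$ into $L_0$. In each variable it is weak\*-continuous and multiplies distances by $1/\lambda$. Any such map from $K$ into $L_j$ sends $K'$ into $s^\alpha_{\varepsilon/\lambda}(L_j)=L_{j+1}$. By induction on $j$, $\Phi((K')^j\times K^{N-j})\subset L_j$. ∎

**Proposition 3.** *If $Y_1,\dots,Y_n$ are infinite-dimensional and $\nu=\nu(Y_1,\dots,Y_n)$, then $Y_1\hat\otimes\cdots\hat\otimes Y_n$ fails $\mathsf P_{\nu-1}$.*

*Proof.* By Dvoretzky's theorem, each $Y_j^*$ contains unit vectors $a^j_1,\dots,a^j_N$ with $\sum_i|a^j_i(y)|^2\le4\|y\|^2$. Thus Lemma 2 applies, for every $N$, in the following cases:

- $E=Y_j$, with $\lambda=2\sqrt N$;
- $E=Y_j\hat\otimes Y_k$, with $g_i=a^j_i\otimes a^k_i$ and $\lambda=4$.

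By the Maurey–Pisier theorem it also applies to $E=Y_j$ with $\lambda=4$ when $Y_j^*$ has no finite cotype.

Give $Y_j$ weight 1 if $Y_j^*$ has finite cotype, and weight 2 otherwise. Set aside a factor $Y$ of least weight. The others have total weight $\nu-1$. Split them into $d=\lfloor(\nu-1)/2\rfloor$ groups of weight 2, with one factor left over if $\nu-1$ is odd.

We have $0\in s_{1/2}(B_{Y^*})$. Tensor $Y$ successively with the $d$ groups. By Lemma 2 and weak\*-compactness, the dual ball of the resulting space has nonempty $s_\varepsilon^{\omega^d}$ for $\varepsilon=4^{-d}/2$. So this space fails $\mathsf P_{2d}$. If a factor is left over, the full product satisfies $Sz(\cdot,\varepsilon/(2\sqrt N))>\omega^dN$ for all $N$. So it fails $\mathsf P_{2d+1}$. ∎

### The upper estimate

The following lemma replaces the projections of [CD] by weak total boundedness of the unit ball. For $A\subset[m]$, let $Z^A=\hat\otimes_{k\notin A}X_k$. Let $Z=Z^\emptyset$ and $c=3^{-m}/4$.

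**Lemma 4.** *Let $\mathcal G$ be a family of subsets of $[m]$ such that $Sz(Z^A)\le\omega^d$ for all $A\notin\mathcal G$. Let $L\subset B_{Z^*}$ be weak\*-compact, and let $V$ be a weak\*-open set meeting $s_\varepsilon^{\omega^d}(L)$. Let $O_k$ be weak neighbourhoods of $0$ in $X_k$. Then there are $T\in L\cap V$, $A\in\mathcal G$ and $x\in\prod B_{X_k}$ such that $x_k\in O_k$ for $k\notin A$ and $|T(x)|>c\varepsilon$.*

*Proof.* Suppose not. Choose finite sets $F_k\subset B_{X_k}$ with $B_{X_k}\subset F_k+2O_k$. Every $x_k\in B_{X_k}$ can then be written as $f_k+2y_k$, with $f_k\in F_k$ and $y_k\in O_k\cap B_{X_k}$.

Let $W$ be the finite $\ell_1$-sum with one copy of $Z^A$ for each $A\notin\mathcal G$ and each $f\in\prod_{k\in A}F_k$. Then $Sz(W)\le\omega^d$. Let $R:W\to Z$ be the contraction which, on that copy, inserts $f$ in the positions $A$.

Let $S$ be a difference of two elements of $L\cap V$. Expand
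$$S(x)=\sum_{A\subset[m]}2^{m-|A|}\,S\big((f_k)_{k\in A},(y_k)_{k\notin A}\big).$$
For $A\in\mathcal G$, the value of $S$ here has modulus at most $2c\varepsilon$, by our supposition. For $A\notin\mathcal G$, its modulus is at most $\|R^*S\|$. The coefficients sum to $3^m$, so
$$\|S\|\le\varepsilon/2+3^m\|R^*S\| .$$

Hence $R^*$ maps subsets of $L\cap V$ of diameter $>\varepsilon$ to sets of diameter $>\delta:=3^{-m}\varepsilon/2$. Since $V$ is open and $R^*$ is weak\*-continuous, transfinite induction gives
$$R^*\big(s^\alpha_\varepsilon(L)\cap V\big)\subset s_\delta^\alpha(B_{W^*}).$$
For $\alpha=\omega^d$ the right side is empty and the left side is not. ∎

**Proposition 5.** *Under the hypotheses of Theorem A, $Z$ has $\mathsf P_\nu$.*

*Proof.* We use induction on $m$. The empty product has $\mathsf P_0$, and the hypotheses pass to subfamilies.

If $\nu=2d+1$, let $\mathcal G=\{\emptyset\}$. If $\nu=2d+2$, then $\nu=m+t$ and $m\ge2$. In this case let $\mathcal G$ consist of $\emptyset$ and those $\{k\}$ for which $X_k^*$ has cotype $q$. In both cases, deleting the factors in any $A\notin\mathcal G$ leaves a family that is empty or has $\nu$-value at most $2d$. So Lemma 4 applies.

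Suppose that $s_\varepsilon^{\omega^dN}(B_{Z^*})\ne\emptyset$. If $E\subset X_k$ is closed and finite-codimensional, then $E+N^{-1}B_{X_k}$ is a weak neighbourhood of $0$. Its elements of norm at most 1 lie within $1/N$ of $2B_E$. So we may let Player I choose weak neighbourhoods $O$ of $0$, and Player II choose vectors in $O\cap B_{X_k}$. Player I can still force the $N$ moves to have $\|\cdot\|_w\le CN^{1/p}$, with $C$ independent of $N$.

Play these $m$ games simultaneously. Put $L_i=s_\varepsilon^{\omega^d(N-i)}(B_{Z^*})$. We choose $x^i\in\prod B_{X_k}$ and $A_i\in\mathcal G$ so that
$$V_i=\{T:|T(x^j)|>c\varepsilon\text{ for all }1\le j\le i\}\quad\text{meets }L_i .$$
This holds for $i=0$. Given $V_i$ with $i<N$, apply Lemma 4 to $L_{i+1}$, $V_i$ and the neighbourhoods chosen by Player I. This gives $x^{i+1}$ and $A_{i+1}$. In the $k$-th game, Player II plays $x_k^{i+1}$ if $k\notin A_{i+1}$, and $0$ otherwise.

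Take $T\in V_N\cap B_{Z^*}$, and apply Lemma 1 to each set $\{i:A_i=A\}$. If $\nu=2d+1$, we get
$$c\varepsilon N\le C^mN^{m/p}.$$
Since $m/p<1/2$, this bounds $N$ by a function that is $o(\varepsilon^{-2})$. If $\nu=2d+2$, we get
$$c\varepsilon N\le C'\big(N^{m/p}+N^{1-1/q+(m-1)/p}\big).$$
Both exponents are less than 1. So $N$ is bounded in terms of $\varepsilon$, and $Sz(Z)\le\omega^{d+1}$. ∎

## 4. Proof of Theorem B

### A trace on alternating sums

Define
$$W_0=\mathbb K,\qquad W_1=c_0,\qquad W_{r+2}=\Big(\bigoplus_{N\ge1}\ell_1^N(W_r)\Big)_{c_0}.$$
The unit vectors $e_\sigma$ and coordinate functionals $e_\sigma^*$ of $W_r$ are indexed by a set $\Sigma_r$. Here $\Sigma_0$ is a point, $\Sigma_1=\mathbb N$, and
$$\Sigma_{r+2}=\{(N,i,\tau):1\le i\le N,\ \tau\in\Sigma_r\}.$$
Define means $M_r$ on $\ell_\infty(\Sigma_r)$ as follows: $M_0$ is evaluation, $M_1=\lim_{\mathcal U}$, and
$$M_{r+2}(f)=\lim_{N\to\mathcal U}\frac1N\sum_{i\le N}M_r\big(f(N,i,\cdot)\big).$$
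The *height* of $N\in\Sigma_1$, or of $(N,i,\tau)$, is $N$. Three facts are immediate.

- **(F1)** For $r\ge1$, $M_r$ vanishes on functions supported on a set of bounded height.
- **(F2)** If the $\sigma_j$ have distinct heights, then $\|(e_{\sigma_j})_j\|_w\le1$.
- **(F3)** For fixed $N$ and arbitrary $\tau_i$, we have $\|(e^*_{(N,i,\tau_i)})_{i\le N}\|_w\le1$.

For operators $U:W_r\to Z$ and $V:W_r^*\to Z^*$, put
$$\operatorname{tr}_r(U,V)=M_r\big(\sigma\mapsto\langle Ve_\sigma^*,Ue_\sigma\rangle\big).$$
Call $Z$ **$r$-null** if all these traces vanish. This is an isomorphic invariant, and it passes to complemented subspaces.

**Lemma 6.** *If each of $Y_1,\dots,Y_r$ contains $c_0$, then $Y=Y_1\hat\otimes\cdots\hat\otimes Y_r$ is not $r$-null.*

*Proof.* We first show by induction that the identity of $W_r$ factors through $C_r=\hat\otimes^rc_0$ by contractions. This is clear for $r=0,1$.

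We use the well-known Rademacher construction (cf. [CPV]). Let $\rho_i$ be the coordinate functions on $\{\pm1\}^N$. Consider the maps
$$e_i\mapsto\rho_i\otimes\rho_i,\qquad f\otimes g\mapsto\big(\mathbb E(f\rho_i)\,\mathbb E(g\rho_i)\big)_i .$$
They factor the identity of $\ell_1^N$ through $\hat\otimes^2\ell_\infty(\{\pm1\}^N)$. Both are contractions, the second by Bessel's inequality. So the identity of $\ell_1^N(W_r)=\ell_1^N\hat\otimes W_r$ factors contractively through $C_{r+2}$.

Next write $c_0=c_0(c_0)$, with coordinate injections $\iota_l$ and projections $\pi_l$, and let $s=r+2$. The map $(z_l)\mapsto\sum_l\iota_l^{\otimes s}z_l$ is a contraction from $c_0(C_s)$ to $C_s$. Indeed, by convexity it suffices to check this for elementary tensors $z_l$, where Lemma 1(a) applies. The map has the contractive left inverse $z\mapsto(\pi_l^{\otimes s}z)_l$. This completes the induction.

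Thus there is a pair $(U,V)$ for $C_r$ with trace 1. Choose embeddings $J_j:c_0\to Y_j$. By injectivity of $\ell_\infty$, choose $R_j:Y_j\to\ell_\infty$ such that $R_jJ_j$ is the inclusion. Let $p_l:\ell_\infty\to c_0$ be truncation to the first $l$ coordinates, and set
$$(\Lambda T)(y)=\lim_{l\to\mathcal U}T(p_lR_1y_1,\dots,p_lR_ry_r).$$
Then $\Lambda:C_r^*\to Y^*$ is bounded and linear, and $(\bigotimes J_j)^*\Lambda=I$. So the pair $((\bigotimes J_j)U,\Lambda V)$ has trace 1. ∎

### Powers of $C(\Delta)$

Let $\Delta=\{\pm1\}^{\mathbb N}$ and $B=B_{C(\Delta)}$. A *slice* of a multilinear form is a functional obtained by fixing all variables but one. The next lemma is a version of the classical bounded convergence theorem for multilinear forms on $C(K)$.

**Lemma 7.** *Let $\mu$ be a probability on $\Delta$, and let $T$ be a bounded $r$-linear form on $C(\Delta)$ whose slices all lie in $L_1(\mu)$. Then $T$ is jointly continuous on $B^r$ for the $L_2(\mu)$ distance.*

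*Proof.* We use induction on $r$, the case $r=1$ being clear. For $g\in L_\infty(\mu)$ put
$$T_g(f_2,\dots,f_r)=\langle g,T(\cdot,f_2,\dots,f_r)\rangle .$$

We claim that the slices of $T_g$ lie in $L_1(\mu)$. Fix all variables of $T$ except the first and the $k$-th, obtaining a bilinear form $b$. The operator $Sf=b(f,\cdot)$ is weakly compact, as is every operator from $C(\Delta)$ to $L_1(\mu)$. Choose uniformly bounded continuous $g_j\to g$ almost everywhere. Then $(Sg_j)(f)\to\langle g,b(\cdot,f)\rangle$ for every $f\in C(\Delta)$. So the corresponding slice of $T_g$ is a weak cluster point of $(Sg_j)$ in $L_1(\mu)$. This proves the claim.

Now let $f^j\to f$ in $B^r$. The induction hypothesis, applied to each $T_g$, shows that $\phi_j=T(\cdot,f_2^j,\dots,f_r^j)$ converges weakly in $L_1(\mu)$ to $T(\cdot,f_2,\dots,f_r)$. Hence $(\phi_j)$ is uniformly integrable, and $\phi_j(f_1^j-f_1)\to0$. Therefore $T(f^j)\to T(f)$. ∎

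**Proposition 8.** *For every $m\ge0$, the space $Z_m=\hat\otimes^mC(\Delta)$ is $(m+1)$-null.*

*Proof.* Let $U:W_{m+1}\to Z_m$ and $V:W_{m+1}^*\to Z_m^*$ be contractions. Let $C$ be the cotype 2 constant of $C(\Delta)^*$.

If $m=0$, then $Ue_N\to0$, so the trace is zero. If $m=1$, then (F3) gives $\sum_{i\le N}\|Ve^*_{(N,i,\tau)}\|\le C\sqrt N$, and again the trace is zero.

Let $m\ge2$, and assume that $Z_{m-2}$ is $(m-1)$-null. The slices of the countably many forms $Ve_\sigma^*$ form a norm-separable set of measures. Choose a probability $\mu$ of full support such that they all lie in $L_1(\mu)$.

For a fixed pair $(N,i)$, write $u_\tau=Ue_{(N,i,\tau)}$ and $T_\tau=Ve^*_{(N,i,\tau)}$. Fix $\varepsilon>0$, and call the pair *large* if
$$|M_{m-1}(\tau\mapsto T_\tau(u_\tau))|>\varepsilon .$$
We will bound the number of large pairs $(N,i)$ with a given $N$, independently of $N$. This gives $|\operatorname{tr}_{m+1}(U,V)|\le\varepsilon$, which proves the proposition. Put $\beta=\varepsilon/(m+1)$ and $\delta=2^{-m-1}\beta$.

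**Step 1.** *Each large pair has a coordinate $l\in[m]$ with the following property. For every $\eta>0$ there are $\tau$ and $g\in B^m$ with*
$$|T_\tau(g)|>\delta,\qquad\|g_k\|_{L_2(\mu)}<\eta\quad(k\ne l).$$

Let $P_s$ be the $\mu$-conditional expectation on the first $s$ coordinates of $\Delta$. These are finite-rank contractions on $C(\Delta)$, and they converge strongly to $I$. Let $R_A(P,Q)$ act as $P$ on the factors in $A$ and as $Q$ on the others. Then
$$I=\sum_{A\subset[m]}R_A(P_s,I-P_s).$$
If $|A|\ge2$, the $A$-th term is a finite sum of operators factoring through $Z_{m-2}$. By the induction hypothesis, it contributes zero to $M_{m-1}(T_\tau(u_\tau))$.

Only $m+1$ terms remain. So, by (F1), for every $s$ there are $A$ with $|A|\le1$ and $\tau$ of arbitrarily large height such that
$$\big|T_\tau\big(R_A(P_s,I-P_s)u_\tau\big)\big|>\beta .$$
For such $\tau$, the inequality persists when $I$ is replaced by $P_{s'}$ with $s'$ large.

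We can therefore choose $s_0<s_1<\cdots$, sets $A_j$ with $|A_j|\le1$, and indices $\tau_j$ of distinct heights such that $|S_j(u_{\tau_j})|>\beta$, where
$$D_j=P_{s_j}-P_{s_{j-1}},\qquad S_j=T_{\tau_j}\circ R_{A_j}(P_{s_{j-1}},D_j).$$
By (F2) and Lemma 1(c), for every $J$ there is a single $f\in B^m$ with $\sum_{j\le J}|S_j(f)|>\beta J$.

By orthogonality, $\sum_j\|D_jf_k\|_2^2\le1$ for each $k$. So all but at most $m\eta^{-2}$ indices $j$ satisfy $\max_k\|D_jf_k\|_2<\eta$. Since $|S_j(f)|\le2^m$, for large $J$ one of these indices also satisfies $|S_j(f)|>\beta/2$. Take $\tau=\tau_j$, and put $g_k=\frac12D_jf_k$ for $k\notin A_j$ and $g_k=\frac12P_{s_{j-1}}f_k$ for $k\in A_j$.

This gives a suitable $l$ for each $\eta$. One of the $m$ possible values of $l$ works for arbitrarily small $\eta$, and hence for all $\eta$.

**Step 2.** Fix $N$, and suppose that $L$ large pairs $(N,i)$ share the coordinate $l$. We choose forms $T_1,\dots,T_L$, one from the family $(T_\tau)$ of each pair, and $f^1,\dots,f^L\in B^m$ such that:

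- $|T_j(f^j)|>\delta/2$ for every $j$;
- for each $k\ne l$, the functions $f^1_k,\dots,f^L_k$ are disjointly supported.

Suppose this has been done for $j-1$ pairs. Apply Step 1 to the next pair, with a small $\eta$, to obtain $T_j$ and $g$. Put $\gamma=\delta/(2m)$. For $k\ne l$ choose a clopen set $G_k$ with
$$\{|g_k|\ge\gamma\}\subset G_k\subset\{|g_k|>\gamma/2\}.$$
Then $\mu(G_k)\le4\eta^2/\gamma^2$. Set $f^j_l=g_l$, and $f_k^j=g_k1_{G_k}$ for $k\ne l$. Then $|T_j(f^j)|>\delta-m\gamma=\delta/2$.

For $k\ne l$, multiply each of $f^1_k,\dots,f^{j-1}_k$ by $1-1_{G_k}$. By Lemma 7, the finitely many earlier strict inequalities persist if $\eta$ was chosen small enough. This completes the construction.

By (F3), each form $T=\sum_j\epsilon_jT_j$ with $\epsilon_j=\pm1$ has norm at most 1. For random signs, $\mathbb E|T(f^j)|\ge|T_j(f^j)|$. Lemma 1(b) now gives
$$L\delta/2\le\mathbb E\sum_j|T(f^j)|\le C\sqrt L .$$
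So for each $N$ there are at most $m(2C/\delta)^2$ large pairs. ∎

### Completion of the proof

We show that $Z=X_1\hat\otimes\cdots\hat\otimes X_m$ is $(m+1)$-null. Let $U:W_{m+1}\to Z$ and $V:W_{m+1}^*\to Z^*$.

There are separable subspaces $X_k'\subset X_k$ such that $\hat\otimes_kX_k'\to Z$ is an isometry whose range contains that of $U$. To obtain them, start with the factors in series representations of a dense sequence in the range of $U$. Then, countably many times, adjoin the factors of arbitrarily nearly optimal representations of a countable dense set of finite tensors.

Choose embeddings $J_k:X_k'\to C(\Delta)$. The bidual of an $\mathcal L_\infty$-space is injective [LR]. So there are $R_k:C(\Delta)\to X_k^{**}$ such that $R_kJ_k$ is the inclusion. Let $T\mapsto\overline T$ be the Arens extension of $m$-linear forms to the biduals, in a fixed order of the variables. It is linear and isometric. Put
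$$U'=\Big(\bigotimes J_k\Big)U,\qquad V'w^*=\overline{Vw^*}\circ(R_1,\dots,R_m).$$
Then $\operatorname{tr}_{m+1}(U,V)=\operatorname{tr}_{m+1}(U',V')=0$ by Proposition 8.

If $n>m$, then $Y_1\hat\otimes\cdots\hat\otimes Y_{m+1}$ is complemented in $Y_1\hat\otimes\cdots\hat\otimes Y_n$, and so is isomorphic to a complemented subspace of $Z$. It is therefore $(m+1)$-null, contrary to Lemma 6. ∎

## 5. Proof of Theorem C

Fix $1<p<\infty$. We use the following standard facts [H, La]. Ultrapowers of $L_p$-spaces are $L_p$-spaces. A closed sublattice of an $L_p$-space is an $L_p$-space and is the range of a contractive projection.

Call a sequence $(z_j)$ *$p$-dominated* if $\|\sum c_jz_j\|\le C\|c\|_p$ for some $C$ and all finitely supported $c$.

**Lemma 9.** *Let $X$ be an $L_p$-space, let $(z_j)\subset\hat\otimes^mX$ be $p$-dominated, and let $\varepsilon>0$.*

*(a) There is a finite-rank contraction $P$ on $X$ such that $\|(I-P)^{(k)}(I-P)^{(l)}z_j\|\le\varepsilon$ for all $j$ and all $k\ne l$.*

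*(b) There is $R$ such that every $z_j$ lies within $\varepsilon$ of a sum of $R$ elementary tensors whose factors have norm at most $R$.*

*Proof.* (a) Passing to a sublattice, we may assume that $X$ is separable. It then has a monotone unconditional basis, with partial sum projections $P_s$. Fix $k\ne l$. It suffices to show that
$$\sup_j\|(I-P_s)^{(k)}(I-P_s)^{(l)}z_j\|\to0\qquad(s\to\infty).$$
For each fixed $j$ the norm tends to zero. So if the claim fails, there are $\delta>0$, distinct indices $j_i$, and projections $D_i$ onto successive intervals of the basis, with $\|D_i^{(k)}D_i^{(l)}z_{j_i}\|>\delta$.

Choose norm-one forms $T_i$ norming these vectors, and put $S_i=T_i\circ D_i^{(k)}D_i^{(l)}$. Let $r=\max\{p,2\}$. Unconditionality and cotype $r$ give, for $x\in B_X^m$,
$$\sum_{i\le N}|S_i(x)|\le\sum_{i\le N}\|D_ix_k\|\,\|D_ix_l\|\le C N^{1-2/r}.$$
Lemma 1(c) yields $\delta N\le C'N^{1-2/r+1/p}$ for all $N$. This is impossible, because $1/p<2/r$.

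(b) Apply (a) with $3^{-m}\varepsilon$, and expand $z_j=(P+(I-P))^{\otimes m}z_j$. The terms containing $I-P$ at least twice have total norm at most $\varepsilon$. In every other term, at least $m-1$ factors lie in the fixed finite-dimensional space $PX$. Expand these factors in a basis of $PX$. ∎

Now let $X=L_p(\mu)$ and $Z=\hat\otimes^mX$. Suppose that $n>m$ and that $U:\hat\otimes^n\ell_p\to Z$ is an isomorphic embedding. We will show that, in a suitable limit, $U$ is a sum of operators in each of which each of the $n$ variables affects only one of the $m$ factors.

### Step 1. Iterated ultrapowers

Order $\Omega=[n]\times\mathbb Q$ lexicographically. For a Banach space $E$ and $F=\{s_1<\dots<s_d\}\subset\Omega$, let $E_F$ be the space of bounded functions $h:\mathbb N^F\to E$, modulo null functions, with norm
$$\|h\|=\lim_{i_{s_1}\to\mathcal U}\cdots\lim_{i_{s_d}\to\mathcal U}\|h(i)\| .$$
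This is an ultrapower of $E$, and $E_F=(E_{F\setminus\{s_1\}})_{\mathcal U}$. Adding dummy variables gives isometric inclusions $E_F\subset E_{F'}$ for $F\subset F'$. Let $\widetilde E$ be the completion of $\bigcup_FE_F$.

The group $G=\operatorname{Aut}(\mathbb Q,<)^n$ acts on $\Omega$ preserving order. So it acts isometrically on $\widetilde E$ by renaming variables. By Kakutani's theorem $\widetilde X$ is an $L_p$-space, and $G$ acts on it by lattice isometries.

The pointwise tensor product defines a $G$-equivariant contraction $\hat\otimes^m\widetilde X\to\widetilde Z$. We claim that it is an isometry. By density, it suffices to check this on $\bigotimes^m\operatorname{span}\{h_1,\dots,h_R\}$, where the $h_l$ are disjoint unit vectors in some $X_F$.

Replace representatives of the $h_l$ by $\operatorname{sgn}(h_l)\,(|h_l|-\sum_{j\ne l}|h_j|)^+$ and normalize. Then $h_1(i),\dots,h_R(i)$ are disjoint unit vectors in $X$ for almost every $i$. Both spans are contractively complemented isometric copies of $\ell_p^R$. So both tensor norms equal the norm of $\hat\otimes^m\ell_p^R$, which proves the claim. From now on we regard $\hat\otimes^m\widetilde X$ as a subspace of $\widetilde Z$.

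For $t\in\mathbb Q^n$, let $u[t]\in\widetilde Z$ be the function
$$i\mapsto U\big(e_{i_{(1,t_1)}}\otimes\cdots\otimes e_{i_{(n,t_n)}}\big).$$
For a finitely supported array $\xi=(\xi_t)_{t\in\mathbb Q^n}$, let $\|\xi\|_\pi$ be its norm in $\hat\otimes^n\ell_p(\mathbb Q)$. Distinct variables take distinct values in the iterated limit. Hence, for some $c>0$,
$$c\|\xi\|_\pi\le\Big\|\sum_t\xi_tu[t]\Big\|\le\|U\|\,\|\xi\|_\pi .\tag{1}$$

Put $F_b=\{(a,0):b<a\le n\}$. We claim that
$$u:=u[0]\in\hat\otimes^mX_{F_0}.$$
We show by downward induction on $b$ that fixing the first $b$ variables of $u$ always gives an element of $\hat\otimes^mX_{F_b}$. This is trivial for $b=n$.

Suppose it holds for $b$, and fix the first $b-1$ variables. As the $b$-th variable runs through $\mathbb N$, we obtain a $p$-dominated sequence in $\hat\otimes^mX_{F_b}$. By Lemma 9(b), its class in $(Z_{F_b})_{\mathcal U}=Z_{F_{b-1}}$ is a norm limit of elements of $\bigotimes^mX_{F_{b-1}}$. This proves the claim.

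### Step 2. A decomposition of Hoeffding type

Let $H\subset\widetilde X$ be the closed sublattice of vectors fixed by every $g\in G$ that fixes $0\in\mathbb Q^n$. It contains $X_{F_0}$. For $h\in H$, put $h[t]=gh$, where $g\in G$ is any element with $g(0)=t$. For $v\in\hat\otimes^mH$, define $v[t]$ factor by factor. This agrees with the earlier notation $u[t]$.

Order isomorphisms between finite subsets of $\mathbb Q$ extend to automorphisms. Hence:

**(∗)** The norm of a finite sum $\sum_lh_l[t^l]$ is unchanged if the $t^l$ are moved so that, for each $a$, the order pattern of $(t_a^l)_l$ is preserved.

Let $\tau_a\in G$ be translation by 1 in the $a$-th coordinate. By the mean ergodic theorem, the strong limits
$$E_a=\lim_N\frac1N\sum_{j=1}^N\tau_a^j$$
exist on $\widetilde X$. The operator $E_a$ is a positive contractive projection onto the fixed space of $\tau_a$. All the $E_a$ and $\tau_b$ commute.

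**Lemma 10.** *Let $h\in H$. Then $E_ah\in H$, and $(E_ah)[t]$ does not depend on $t_a$. The average of $h[t]$ over any $N$ distinct values of $t_a$, with the other coordinates fixed, lies within $o(1)$ of $(E_ah)[t]$, uniformly as $N\to\infty$.*

*Proof.* Let $\mathbf e_a$ be the $a$-th unit vector of $\mathbb Q^n$. For finite $\Gamma\subset\mathbb Q$, put $A_\Gamma=|\Gamma|^{-1}\sum_{s\in\Gamma}h[s\mathbf e_a]$. For integers $L$, the number $\varepsilon_N=\|A_{L+[N]}-E_ah\|$ does not depend on $L$, and $\varepsilon_N\to0$.

If $|\Gamma|=N$ and $L>\max\Gamma$, then (∗) gives
$$\|A_\Gamma-A_{L+[N]}\|=\|A_{[N]}-A_{N+[N]}\|\le2\varepsilon_N .$$
So $\|A_\Gamma-E_ah\|\le3\varepsilon_N$.

If $g\in G$ fixes $0$ in every coordinate other than $a$, then $gA_\Gamma=A_{g_a\Gamma}$. Hence $gE_ah=E_ah$, which gives the first two assertions. Applying elements of $G$ to the estimate gives the third. ∎

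In particular, if $h\in H$ and $E_ah=0$, then $\tau_a^jh\to0$ weakly.

For $S\subset[n]$, put
$$\Pi_S=\prod_{a\in S}(I-E_a)\prod_{a\notin S}E_a,\qquad H_S=\Pi_SH\subset H .$$
For $h\in H_S$, the vector $h[t]$ depends only on $t|_S$, and $E_ah=0$ for $a\in S$. Summing over all $m$-tuples $\mathbf S=(S_1,\dots,S_m)$ of subsets of $[n]$, we have
$$u=\sum_{\mathbf S}u_{\mathbf S},\qquad u_{\mathbf S}=(\Pi_{S_1}\otimes\cdots\otimes\Pi_{S_m})u\in\hat\otimes_kH_{S_k}.$$

Fix $\mathbf S$ and $a$. By (1), the sequence
$$z_j=u_{\mathbf S}[j\mathbf e_a]=(\Pi_{S_1}\otimes\cdots\otimes\Pi_{S_m})\big(u[j\mathbf e_a]\big)\tag{2}$$
is $p$-dominated. Also $\|z_j\|=\|u_{\mathbf S}\|$.

If $a$ lies in no $S_k$, this sequence is constant, so $u_{\mathbf S}=0$. If $a\in S_k\cap S_l$ with $k\ne l$, then $P^{(k)}z_j\to0$ and $P^{(l)}z_j\to0$ for every finite-rank operator $P$ on $\widetilde X$. Lemma 9(a) then gives $u_{\mathbf S}=0$.

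Thus $u_{\mathbf S}=0$ unless $\mathbf S$ is a partition of $[n]$, with empty parts allowed.

### Step 3. Estimating each part

For a partition $\mathbf S$, let $\|\xi\|_{\mathbf S}$ be the norm of the array $\xi$ in $\ell_p(\mathbb Q^{S_1})\hat\otimes\cdots\hat\otimes\ell_p(\mathbb Q^{S_m})$. We claim that
$$\Big\|\sum_t\xi_tu_{\mathbf S}[t]\Big\|\le C\|\xi\|_{\mathbf S}.\tag{3}$$

It suffices to find complemented subspaces $K_S\subset H_S$ such that $u_{\mathbf S}\in\hat\otimes_kK_{S_k}$ and
$$\Big\|\sum_{t\in\mathbb Q^S}c_th[t]\Big\|\le2^{|S|}\|h\|\,\|c\|_p\qquad(h\in K_S).\tag{4}$$
Indeed, we can then write $u_{\mathbf S}$ as an absolutely convergent series of elementary tensors from $\bigotimes_kK_{S_k}$. Tensoring the operators in (4) and summing gives (3).

*Case $p\le2$.* Take $K_S=H_S$. Fix $a\in S$, and split the sum in (4) as $\sum_sy_s$ according to the value $s$ of $t_a$.

By (∗), moving one value $s$ within a small interval does not change the norm of $\sum_s\theta_sy_s$, for any scalars $\theta_s$. By Lemma 10, averaging over many such positions deletes that term in the limit. So deleting terms does not increase the norm. Since $\widetilde X$ has type $p$ with constant 1,
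$$\Big\|\sum_sy_s\Big\|\le2\,\mathbb E\Big\|\sum_s\epsilon_sy_s\Big\|\le2\Big(\sum_s\|y_s\|^p\Big)^{1/p}.$$
Repeating this for each $a\in S$ gives (4).

*Case $p>2$.* Here we use an argument of Kadec–Pełczyński type. Take the closed sublattice
$$K_S=\{h\in H:\ E_ah=h\text{ for }a\notin S,\quad E_a|h|=0\text{ for }a\in S\}.$$

Let $h\in K_S$, and suppose that $t_a\ne t_a'$ for some $a\in S$. Since $G$ acts by lattice isometries, $\int|h[t']|^{p-1}|h[t]|$ is unchanged when $t_a$ moves within a small interval. Averaging, and applying Lemma 10 to $|h|$, shows that this integral is zero. So the vectors $h[t]$, $t\in\mathbb Q^S$, are pairwise disjoint, and (4) holds.

It remains to show that $u_{\mathbf S}\in\hat\otimes_kK_{S_k}$. Let $h\in H_{S_k}$ be obtained from $u_{\mathbf S}$ by applying functionals to all factors but the $k$-th, and let $a\in S_k$. Since $\tau_a$ is the identity on $H_{S_l}$ for $l\ne k$, the sequence $(\tau_a^jh)_j$ is a bounded linear image of the sequence (2). So it is $p$-dominated. By the Cauchy–Schwarz and Khintchine inequalities,
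$$\Big\|\sum_{j\le N}\tau_a^j|h|\Big\|\le N^{1/2}\Big\|\Big(\sum_{j\le N}|\tau_a^jh|^2\Big)^{1/2}\Big\|\le CN^{1/2+1/p}=o(N).$$
Thus $E_a|h|=0$, and $h\in K_{S_k}$.

Let $R_k$ be a projection of $\widetilde X$ onto $K_{S_k}$. We have shown that $(I-R_k)^{(k)}u_{\mathbf S}$ is annihilated by all elementary tensors of functionals. Since $\widetilde X$ has the metric approximation property, this tensor is zero. Hence $u_{\mathbf S}\in\hat\otimes_kK_{S_k}$, and (3) is proved.

Combining (1) and (3), we obtain
$$\|\xi\|_\pi\le C\max_{\mathbf S}\|\xi\|_{\mathbf S}\tag{5}$$
for all finitely supported $\xi$. The maximum is over partitions of $[n]$ into $m$ possibly empty parts.

### Step 4. A tensor violating (5)

Let $\mathcal E$ be the edge set of the complete graph on $[n]$, and put $D=|\mathcal E|=\binom n2$. Let $\mathcal E_a$ be the set of edges at the vertex $a$. Identify each finite set $[N]^{\mathcal E_a}$ with a subset of $\mathbb Q$, and put
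$$\xi=\sum_{j\in[N]^{\mathcal E}}e_{j|\mathcal E_1}\otimes\cdots\otimes e_{j|\mathcal E_n},\qquad\kappa=\min\{1,2/p\}>1/p .$$

Consider the form $T(f_1,\dots,f_n)=\sum_j\prod_af_a(j|\mathcal E_a)$. Each edge variable occurs in exactly two of the $f_a$. Applying Cauchy–Schwarz in one edge variable at a time gives $|T(f)|\le\prod_a\|f_a\|_2$, a case of Finner's inequality. So $T$ has norm at most $N^{(1-\kappa)D}$ on $\prod_a\ell_p([N]^{\mathcal E_a})$. Since $T(\xi)=N^D$,
$$\|\xi\|_\pi\ge N^{\kappa D}.$$

Now fix a partition $\mathbf S$. Let $b$ be the number of edges with both ends in one part, and call the other $D-b$ edges *crossing*. Since $n>m$, we have $b\ge1$. Regrouped according to $\mathbf S$, the tensor is
$$\xi=\sum_{j\in[N]^{\mathcal E}}\bigotimes_ke_{j|\mathcal E(S_k)},$$
where $\mathcal E(S)$ is the set of edges meeting $S$.

If $p\le2$, fix the labels of the crossing edges. The remaining sum is an elementary tensor of norm $N^{b/p}$. So $\|\xi\|_{\mathbf S}\le N^{D-b+b/p}$.

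If $p>2$, take independent random signs $\epsilon_{\alpha,i}$ for crossing edges $\alpha$ and $i\in[N]$. Put
$$x_k=\sum_{j\in[N]^{\mathcal E(S_k)}}\Big(\prod_{\alpha\in\mathcal E(S_k)\text{ crossing}}\epsilon_{\alpha,j_\alpha}\Big)e_j .$$
Each crossing edge meets exactly two parts, so $\xi=\mathbb E(x_1\otimes\cdots\otimes x_m)$. Hence $\|\xi\|_{\mathbf S}\le N^{(2(D-b)+b)/p}$.

In both cases,
$$\|\xi\|_{\mathbf S}\le N^{\kappa D-b(\kappa-1/p)}=o(N^{\kappa D}).$$
This contradicts (5) for large $N$, and Theorem C is proved. ∎
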